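\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\slk}{\operatorname{sl}}

\begin{document}

\title{Twisting in the Complement of a Binding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every dimension, the complement of the binding of a supporting open book embeds in the boundary of a Liouville domain. Hence the binding meets every higher-dimensional Giroux torsion domain. In dimension three we determine how much of a twisting layer a binding has to meet. If the layer has angle $\Theta$, the least number of its tori met by a binding is exactly $\max(0,\lfloor\Theta/\pi\rfloor-1)$. The tori that are missed have total angle at most $(2-\chi)\pi$, where $\chi$ is the Euler characteristic of the page, and this bound is sharp.
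\end{abstract}

\maketitle

\section{Introduction}

By the work of Giroux \cite{Gi02}, a contact structure is determined by any open book that supports it. Even so, it is hard to tell from an open book how much the contact structure twists along a torus.

To measure this twisting, let $T^2=\R^2/\Z^2$ and $\alpha_z=\cos z\,dx+\sin z\,dy$. A \emph{layer of angle $\Theta$} in a contact 3--manifold is a contact embedded copy of $(T^2\times[z_0,z_0+\Theta],\ker\alpha_z)$. Its \emph{levels} are the tori $T_z=T^2\times\{z\}$. The \emph{Giroux torsion} is the supremum of the integers $n$ for which a layer of angle $2\pi n$ exists. On the open book side, the \emph{binding number} $bn(\xi)$ is the least number of binding components of a supporting open book of least genus \cite{EO}.

\begin{conj}[Etnyre--Vela-Vick \cite{EV}]\label{conj}
If $\xi$ is tight, then its Giroux torsion is at most $bn(\xi)$.
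\end{conj}

As evidence, Etnyre and Vela-Vick proved that every binding meets every layer of angle $2\pi$ \cite{EV}; Vela-Vick had treated connected bindings in \cite{Ve}. Both proofs show that a Floer-theoretic invariant of the binding is nonzero. Tovstopyat-Nelip extended this nonvanishing to the union of the binding with a braid \cite{TN}. Wendl used holomorphic curves to show that the binding meets every planar torsion domain \cite{We}. These results concern dimension three, and they assert only that an intersection is nonempty.

Our first theorem holds in all dimensions and for all local filling obstructions. It contains the intersection theorems of \cite{EV} and \cite{We}.

\begin{theorem}\label{thm:embed}
Let $B$ be the binding of an open book supporting a closed contact manifold $(Y,\xi)$ of any dimension $\geq3$. Then $(Y-B,\xi)$ is contactomorphic to an open subset of the boundary of a Liouville domain. In particular, $B$ meets every Giroux torsion domain in the sense of Massot, Niederkr\"uger and Wendl.
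\end{theorem}

In dimension three we obtain an exact count.

\begin{theorem}\label{thm:count}
Let $N$ be a layer of angle $\Theta$ in a closed contact 3--manifold $(Y,\xi)$, and put $\kappa=\max(0,\lfloor\Theta/\pi\rfloor-1)$.
\begin{enumerate}
\item The binding of every open book supporting $\xi$ meets at least $\kappa$ levels of $N$.
\item Some open book supporting $\xi$ has a binding that meets $N$ in exactly $\kappa$ circles, each contained in a level.
\end{enumerate}
\end{theorem}

For a layer of torsion $n$ the count is $2n-1$, whereas applying \cite{EV} to sublayers gives $n$. The case $\kappa=0$ supplies a converse to the theorem of Etnyre and Vela-Vick.

\begin{corollary}
A layer is disjoint from the binding of some supporting open book if and only if its angle is less than $2\pi$. Thus a closed contact 3--manifold has positive Giroux torsion if and only if some layer meets every binding.
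\end{corollary}

A binding may of course meet infinitely many levels. Whatever its position, the topology of the page bounds the twisting that it misses.

\begin{theorem}\label{thm:measure}
Let an open book with binding $B$ and page $F$ support a closed contact 3--manifold. For every layer, the set $\{z: T_z\cap B=\emptyset\}$ has Lebesgue measure at most $(2-\chi(F))\pi$. For each value of $\chi(F)\leq0$ this constant is optimal.
\end{theorem}

For a planar page, $2-\chi(F)$ is the number of binding components. Neither theorem assumes that $\xi$ is tight or that the layer is incompressible.

We do not prove Conjecture~\ref{conj}. Theorem~\ref{thm:count} shows that a binding has at least $2n-1$ components if it meets only finitely many levels of a layer of torsion $n$. This applies, for example, if it consists of orbits of a Reeb flow that is $T^2$--invariant on the layer. A bound on the levels that the binding does meet would have to use tightness, since overtwisted manifolds contain layers of every angle. In the other direction, our construction shows that the tight structures $\xi_n$ on $T^3$ satisfy $bn(\xi_n)\leq 2n+1$ (Proposition~\ref{prop:torus}). For $n\geq2$ this is less than the value $3n$ suggested after Question~8.3 of \cite{EO}.

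The obstruction behind Theorems~\ref{thm:count} and~\ref{thm:measure} is carried by a single torus, and it exists in all dimensions.

\begin{theorem}\label{thm:prelag}
Let $(B,\theta)$ support $(Y^{2q+1},\xi)$. Let $L\subset Y-B$ be a closed submanifold of dimension $q+1$ on which some positive contact form for $\xi$ restricts to a closed form $\eta$. Then $[\eta]+c\,[d\theta|_L]\neq0$ in $H^1(L;\R)$ for every $c\geq0$.
\end{theorem}

Several ingredients have precedents. The Liouville domain in Theorem~\ref{thm:embed} is a bundle of pages over an annulus. Domains of this kind and their boundaries occur in work on spinal open books and binding sums \cite{LVW,DK}. Theorem~\ref{thm:prelag} adapts Gromov's argument against exact Lagrangians in symplectizations \cite{Gr}. The open books that we build inside a layer are in the spirit of Van Horn-Morris's relative open books \cite{VHM} and of Dehornoy's description of Birkhoff sections by lattice polygons \cite{De}.

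\section{Background and quoted results}\label{sec:back}

Contact structures are cooriented and orient their manifolds, and $Y$ is closed and connected. An open book $(B,\theta)$ on $Y^{2q+1}$ has a fibration $\theta\colon Y-B\to\R/\Z$ that is the angular coordinate on a neighborhood $B\times D^2$. It \emph{supports} $\xi$ if some contact form $\alpha$ for $\xi$ satisfies $d\theta\wedge(d\alpha)^q>0$ and restricts to a positive contact form on $B$, oriented as the boundary of a page. We call $\alpha$ a \emph{Giroux form}.

A \emph{Giroux domain} is the $S^1$--contactization of an ideal Liouville domain. The Giroux torsion domain of \cite{MNW} associated with a Liouville pair $(\alpha_+,\alpha_-)$ on a closed manifold $M$ is $[0,2\pi]\times S^1\times M$ with the contact form
\[
\tfrac12(1+\cos s)\,\alpha_++\tfrac12(1-\cos s)\,\alpha_-+\sin s\,dt .
\]
It is a union of two Giroux domains. For $M=S^1$ it is a layer of angle $2\pi$, and in that case the next result is due to Gay \cite{Ga}.

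\begin{theorem}[Massot--Niederkr\"uger--Wendl {\cite[Theorem B]{MNW}}, Wendl \cite{We}]\label{thm:nonfill}
The boundary of a Liouville domain contains no connected codimension zero submanifold with nonempty boundary that is obtained by gluing two Giroux domains. In dimension three it contains no planar torsion domain.
\end{theorem}

\begin{theorem}[Gromov \cite{Gr}]\label{thm:gromov}
A closed exact Lagrangian in the completion of a Liouville domain cannot be displaced from itself by a compactly supported Hamiltonian isotopy.
\end{theorem}

The rest of this section is three-dimensional. Let $G$ be a compact oriented surface with positively transverse boundary, and let $\sigma$ be a generic section of $\xi|_G$. The self-linking number $\slk(\partial G)$ is the twisting of $\sigma$ relative to $G$ along $\partial G$, minus the signed number of zeros of $\sigma$. A page $F$ of a supporting open book has $\slk(\partial F)=-\chi(F)$.

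\begin{theorem}[Eliashberg \cite{El}]\label{thm:benn}
If $\xi$ is tight and $G$ has no closed component, then $\slk(\partial G)\leq-\chi(G)$.
\end{theorem}

We use the classification of tight contact structures on $T^2\times I$ in the following form. Part (2) expresses that twisting is additive and that all intermediate slopes occur.

\begin{theorem}[Giroux \cite{Gi00}, Honda \cite{Ho}]\label{thm:class}
\leavevmode
\begin{enumerate}
\item A universally tight $T^2\times I$ that is a layer near each boundary component is a layer.
\item Let $T$ be a convex torus in the interior of a layer $T^2\times[z_-,z_+]$, parallel to the boundary. There is $z_*\in[z_-,z_+]$ with the following property. For $z_-<z<z_*$, the layer $T^2\times[z_-,z]$ contact embeds below $T$ by a map that is the identity on $T_{z_-}$. For $z_*<z<z_+$, the layer $T^2\times[z,z_+]$ embeds above $T$ in the same way.
\end{enumerate}
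\end{theorem}

The complement of a binding is irreducible, because it fibers with aspherical fibers. It is universally tight by the proof of \cite[Lemma 3.1]{EV}. We need two more facts about bindings.

\begin{theorem}[Roussarie, Thurston; see \cite{Th}]\label{thm:transverse}
Given disjoint incompressible tori in $Y-B$, a compactly supported isotopy of $Y-B$ makes all pages transverse to them.
\end{theorem}

After this isotopy each complementary piece fibers over the circle. Every component of its fiber meets each of the tori and each binding component adjacent to that piece.

\begin{theorem}[Baker--Etnyre--Van Horn-Morris \cite{BEV}, Chatterjee \cite{Ch}]\label{thm:sublink}
Every positively transverse link in a closed contact 3--manifold is a sublink of the binding of a supporting open book.
\end{theorem}

\section{The Liouville domain of an open book}\label{sec:liouville}

Fix a Giroux form $\alpha$ for an open book $(B,\theta)$ on $Y^{2q+1}$. Let $R$ be its Reeb field and $r$ the radial coordinate on $B\times D^2$. Put
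\[
X=(Y-B)\times\R,\qquad \lambda=\alpha+p\,d\theta,
\]
where $p$ is the coordinate on $\R$.

\begin{lemma}\label{lem:Z}
The form $d\lambda$ is symplectic, and the Liouville field of $\lambda$ is $Z=V+(p+h)\partial_p$. Here $h$ is a positive function on $Y-B$, and $V$ is a vector field on $Y-B$, tangent to the pages, with $dr(V)<0$ for all small $r>0$.
\end{lemma}

\begin{proof}
We have $(d\lambda)^{q+1}=(q+1)\,dp\wedge d\theta\wedge(d\alpha)^q\neq0$. Let $V$ be the Liouville field of the restriction of $\alpha$ to each page. Then $\alpha-\iota_Vd\alpha$ vanishes on $\ker d\theta$, so it equals $h\,d\theta$ for some function $h$. Evaluating on $R$ gives $h=1/d\theta(R)>0$. It follows that $\iota_Zd\lambda=\iota_Vd\alpha+(p+h)\,d\theta=\lambda$.

On a page, contracting the identity $dr\wedge(d\alpha)^q=0$ with $V$ gives
\[
dr(V)\,(d\alpha)^q=q\,dr\wedge\alpha\wedge(d\alpha)^{q-1}.
\]
The outward normal of the page along $B$ is $-\partial_r$, and $\alpha\wedge(d\alpha)^{q-1}>0$ on $B$. So the right side is negative for small $r$.
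\end{proof}

Let $\phi^t$ be the flow of $Z$. Backward trajectories of $V$ stay away from $B$, and the equation for $p$ is linear. Hence $\phi^t$ is defined on all of $X$ for $t\leq0$.

\begin{lemma}\label{lem:domain}
Every compact subset of $X$ lies in a Liouville domain $(X_0,\lambda)\subset X$ such that the flow line through any point with $p\geq0$ meets $\partial X_0$ exactly once.
\end{lemma}

\begin{proof}
Let $E_\epsilon=Y-\{r<\epsilon\}$ with $\epsilon$ small, let $H$ be the maximum of $h$ on $E_\epsilon$, and take $C>H$ large. By Lemma~\ref{lem:Z}, $Z$ points out of $E_\epsilon\times[-C,C]$ along every face. Rounding the corners within $\{|p|>H\}$ gives a Liouville domain $X_0$. A flow line meets $\partial X_0$ at most once, because $Z$ points outward there.

Consider a point with $p\geq0$. If it lies in $X_0$, then $p$ grows at rate at least $\min_{E_\epsilon}h>0$ until the trajectory leaves $X_0$. Otherwise follow it backward. It enters $\operatorname{int}E_\epsilon\times\R$ and stays there. From then on $\dot p=-(p+h)$, so $p$ approaches the interval $[-H,0]$ and the trajectory enters $X_0$.
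\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Send $x\in Y-B$ to the point $j(x)=\phi^{t(x)}(x,0)$ at which the flow line through $(x,0)$ meets $\partial X_0$. Both $\{p=0\}$ and $\partial X_0$ are transverse to $Z$, so $j$ is a local diffeomorphism. It is injective because $dp(Z)>0$ on $\{p=0\}$. Since $\lambda(Z)=0$ and $\mathcal L_Z\lambda=\lambda$, we have $j^*\lambda=e^{t(x)}\alpha$. Thus $j$ is a contact embedding. The last assertion follows from Theorem~\ref{thm:nonfill}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prelag}]
Write $\eta=g\alpha|_L$ with $g>0$, and suppose that $\eta+c\,d\theta|_L$ is exact for some $c\geq0$. After scaling $g$ and $c$ we may assume $g\leq1$. The map $x\mapsto\phi^{\log g(x)}(x,0)$ embeds $L$ in $X$. It pulls $\lambda$ back to $\eta$ and preserves $\theta$. The translation $\tau_c(x,p)=(x,p+c)$ satisfies $\tau_c^*\lambda=\lambda+c\,d\theta$. Therefore
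\[
\Lambda=\{\tau_c\,\phi^{\log g(x)}(x,0):x\in L\}
\]
is a closed embedded exact Lagrangian.

The formula for $Z$ gives $\phi^t\tau_c=\tau_{e^tc}\,\phi^t$. Hence $\Lambda$ consists of the points $\phi^{\log g(x)}(x,c/g(x))$. Choose $X_0\supset\Lambda$ as in Lemma~\ref{lem:domain}. Since $c/g\geq0$, the flow line through each point of $\Lambda$ meets $\partial X_0$. So $\Lambda$ is a compact subset of the symplectization $\R\times\partial X_0$ inside the completion of $X_0$, and the Liouville flow of the completion displaces it. This flow moves $\Lambda$ through exact Lagrangians, so the motion is induced by a compactly supported Hamiltonian isotopy. This contradicts Theorem~\ref{thm:gromov}.
\end{proof}

\section{The levels that miss a binding}\label{sec:levels}

Now let $\dim Y=3$. Fix a supporting open book $(B,\theta)$ with page $F$, put $E=Y-B$, and let $N=T^2\times[0,\Theta]$ be a layer. It is oriented by $dx\wedge dz\wedge dy$. We identify $H^1(T^2;\R)$ with the plane of constant 1--forms, with oriented basis $dx,dy$. Thus $\alpha_z$ has argument $z$, and
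\begin{equation}\label{eq:det}
a\wedge dz\wedge b=\det(a,b)\,dx\wedge dz\wedge dy .
\end{equation}
Call a level \emph{free} if it misses $B$. For a free level let $a(z)=[d\theta|_{T_z}]$. This integral class is locally constant in $z$. Compressibility of free levels always refers to $E$.

\begin{lemma}\label{lem:phase}
\leavevmode
\begin{enumerate}
\item If $T_z$ is free and incompressible, then $a(z)\neq0$ and $\alpha_z$ is not a negative multiple of $a(z)$.
\item In a tight contact manifold, a layer that is not $\pi_1$--injective has angle less than $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a(z)=0$, then $\pi_1(T_z)$ maps into the free group $\pi_1(F)$, so it does not inject. The rest of (1) is Theorem~\ref{thm:prelag}.

In (2), van Kampen's theorem and the loop theorem give a compressing disk outside the layer for one of its boundary tori. We may take the boundary of the disk to be a linear curve $\mu$. If the angle is at least $\pi$, then $\mu\times\{z\}$ is Legendrian for some level $z$. Extend the disk to that level by a vertical annulus. Since $\partial_z\in\xi$, the result is an overtwisted disk.
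\end{proof}

For a free incompressible level, let the \emph{phase} $\psi(z)\in(-\pi,\pi)$ be the angle from $a(z)$ to $\alpha_z$. On an interval of such levels $\psi'=1$. Across a part of the binding, the phase drops by less than $2\pi$. The next lemma halves this bound in the cases that we need.

\begin{lemma}\label{lem:jump}
Let $N'=T^2\times[z_-,z_+]$ be a sublayer whose boundary levels are free and incompressible. Suppose that $\Gamma=B\cap N'$ is nonempty and that either
\begin{enumerate}
\item[(a)] $\Gamma$ lies in one level, or
\item[(b)] $\Gamma$ is a knot smoothly isotopic in $N'$ to an essential curve in a level.
\end{enumerate}
Then $\psi(z_-)-\psi(z_+)\leq\pi$.
\end{lemma}

\begin{proof}
In both cases $\Gamma$ consists of $m\geq1$ coherently oriented essential curves on a torus $T\subset N'$ parallel to the boundary. In case (a) this holds because the closed form $\alpha_z|_{T_z}$ is positive on them. Choose oriented integral coordinates $(t,s)$ on $T^2$ in which these curves are homologous to the $t$--circle. Put $a_\pm=a(z_\pm)$. The annulus $\{t=0\}$, oriented by $dz\wedge ds$, has intersection number $m$ with $\Gamma$. Hence $a_+-a_-=m\,ds$, and
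\begin{equation}\label{eq:md}
\det(a_-,a_+)=md,\qquad\text{where } d=a_-(\partial_t).
\end{equation}
Suppose that $\psi(z_-)-\psi(z_+)>\pi$. Then $\psi(z_-)>0>\psi(z_+)$.

\emph{Step 1: $md>0$.} For a component $\gamma$ of $\Gamma$, let $e(\gamma)$ be the twisting of $\partial_z$ along $\gamma$ relative to $T$. In case (a) it is zero. In case (b), view $N'$ inside the tight manifold $(T^2\times\R,\ker\alpha_z)$. There $\gamma$ cobounds an annulus with a positively transverse linear curve of the opposite homology class on a distant level. We can take this annulus to leave $T$ transversely and to be vertical at its other end. Theorem~\ref{thm:benn}, with the section $\partial_z$, gives $e(\gamma)\leq0$. The push-off of $\gamma$ with the framing of $T$ has $\theta$--degree $d$. So in both cases the twisting of $\partial_z$ along $\gamma$ relative to $F$ is $e(\gamma)+d\leq d$.

By Theorem~\ref{thm:transverse} we may isotope the fibration, away from $B$, until it is the linear map $a_\pm$ near $T_{z_\pm}$. This does not change $\slk(\partial F)$. Let $F'=F\cap N'$, and let $F''$ be the closure of $F-F'$. Every component of $F'$ has at least three boundary circles, so $\chi(F')<0$.

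We have $\det(a_-,\alpha_{z_-})>0>\det(a_+,\alpha_{z_+})$. By \eqref{eq:det}, $F$ is oriented by $dz\wedge\alpha_z$ near $T_{z_-}$ and by $-dz\wedge\alpha_z$ near $T_{z_+}$. The outward normals of $F''$ at these tori are $\partial_z$ and $-\partial_z$, respectively. So $\partial F''$ is positively transverse. After a thin collar along $B$ is trimmed off, $F''$ lies in the tight manifold $E$. Thus $\slk(\partial F'')\leq-\chi(F'')$.

Compute $\slk(\partial F)$ and $\slk(\partial F'')$ with one section of $\xi$ that equals $\partial_z$ on $N'$. It has no zeros on $F'$, and it is tangent to $F$ along $F\cap\partial N'$. Therefore
\[
-\chi(F)=\slk(\partial F)\leq\slk(\partial F'')+md\leq-\chi(F'')+md ,
\]
and $md\geq-\chi(F')>0$.

\emph{Step 2: a forbidden torus.} The numbers $\zeta_\pm=z_\pm-\psi(z_\pm)$ are arguments of $a_\pm$. Our supposition gives $\zeta_+-\zeta_->\pi$. By Step 1 and \eqref{eq:md}, $\sin(\zeta_+-\zeta_-)>0$. So $\zeta_+-\zeta_->2\pi$, and
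\[
z_-<\zeta_-+\pi<\zeta_+-\pi<z_+ .
\]
In case (a), let $z_*$ be the level of $\Gamma$. In case (b), take a Legendrian approximation of $\Gamma$ with negative twisting relative to $T$. Isotope $T$ to a convex torus containing it, and take $z_*$ from Theorem~\ref{thm:class}(2). A contact isotopy supported in the interior of $N'$ moves $\Gamma$ as close to this convex torus as we wish.

Either $\zeta_-+\pi<z_*$ or $z_*<\zeta_+-\pi$. In the first case $N'-\Gamma$ contains a copy of $T^2\times[z_-,\zeta_-+\pi]$ with bottom $T_{z_-}$. On its top level the class of $d\theta$ is $a_-$, and $\alpha_{\zeta_-+\pi}$ is a negative multiple of $a_-$. This contradicts Theorem~\ref{thm:prelag}. In the second case the same argument applies to $T^2\times[\zeta_+-\pi,z_+]$.
\end{proof}

Let $J_i=[u_i,v_i]$, for $0\leq i\leq k$, be intervals of free levels in increasing order, such that $B$ meets each layer $N_i=T^2\times[v_{i-1},u_i]$. Call $J_i$ compressible if its levels are.

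\begin{lemma}\label{lem:sum}
We have $\sum_i|J_i|\leq(2-\chi(F))\pi$. If each $B\cap N_i$ lies in a single level, then also $\sum_i|J_i|\leq(k+2)\pi$.
\end{lemma}

\begin{proof}
A compressible torus in the irreducible manifold $E$ bounds a compact submanifold of $E$. For $0<i<k$, both sides of a level in $J_i$ are joined to $B$ by vertical arcs, so this cannot happen. Thus only $J_0$ and $J_k$ can be compressible. A compressible interval has length less than $\pi$ by Lemma~\ref{lem:phase}(2).

If all the intervals are compressible, then $k\leq1$ and the sum is less than $2\pi$. This suffices unless $F$ is a disk. In that case $Y$ is the tight $S^3$, and $\Theta<\pi$ by Lemma~\ref{lem:phase}(2).

Otherwise let $J_{i_0},\dots,J_{i_1}$ be the incompressible intervals. For these, $|J_i|=\psi(v_i)-\psi(u_i)$. Hence
\begin{equation}\label{eq:sum}
\sum_i|J_i|=A_-+A_++\sum_{i_0<i\leq i_1}\bigl(\psi(v_{i-1})-\psi(u_i)\bigr),
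\end{equation}
where
\[
A_-=\sum_{i<i_0}|J_i|-\psi(u_{i_0}),\qquad A_+=\sum_{i>i_1}|J_i|+\psi(v_{i_1}).
\]
We have $A_-<(1+i_0)\pi$ and $A_+<(1+k-i_1)\pi$. With Lemma~\ref{lem:jump}(a), this proves the second assertion.

For the first, apply Theorem~\ref{thm:transverse} to one level in each incompressible interval, and cut $E$ along these levels. Define the \emph{weight} of a piece to be minus the Euler characteristic of its fiber. No component of a fiber is a disk, because the tori are incompressible. So the weights are nonnegative, and their sum is $-\chi(F)$.

For $i_0<i\leq i_1$, the piece containing $N_i-B$ has weight $w_i\geq1$. We claim that
\begin{equation}\label{eq:wi}
\psi(v_{i-1})-\psi(u_i)\leq\pi w_i .
\end{equation}
This is clear if $w_i\geq2$. If $w_i=1$, the fiber is a pair of pants, $B\cap N_i$ is a knot, and the monodromy preserves each boundary circle. The exterior of the knot in $N_i$ is then the product of a pair of pants with $S^1$. Its meridional filling is $T^2\times I$, so the meridian meets the $S^1$--factor once. The knot is therefore a fiber of a fibration of $N_i$ by circles over an annulus. Now Lemma~\ref{lem:jump}(b) gives \eqref{eq:wi}.

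It remains to bound $A_\pm$. If $J_0$ is incompressible, put $w_-=0$. Otherwise $T_{v_0}$ bounds a compact submanifold of $E$ on its lower side. Let $W$ be the union of this submanifold with $N_1$, and let $w_-$ be the weight of the piece containing $W-B$. We claim that
\begin{equation}\label{eq:end}
A_-\leq\pi(1+w_-).
\end{equation}
This follows from $A_-<(1+i_0)\pi$, except when $J_0$ is compressible and $w_-=0$.

In that case $W-B$ is fibered by annuli, so $W$ is a solid torus whose core is $B\cap W$. Since $\partial W$ is incompressible in $E$, the manifold $W-B$ is universally tight. Apply Theorem~\ref{thm:class}(1) outside a standard neighborhood of the core. It shows that $W$ is obtained from a layer $T^2\times[u_1-\beta,u_1]$, for some $\beta>0$, by collapsing the characteristic leaves of the bottom level to form the core. We choose the coordinates of this layer to induce the same basis of $H^1(\partial W)$ as those of $N$. All of its other levels are free and incompressible, so $\psi(u_1)-\beta\geq-\pi$.

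We also have $|J_0|\leq\beta$. If not, then $\beta<\pi$, and $W$ is a standard tight solid torus. On the other hand, $N$ then has a level $T_{u_1-\beta}$, which bounds a smaller solid torus in $W$ and whose characteristic leaves are meridians. This gives an overtwisted disk in $W$, a contradiction. Thus $A_-=|J_0|-\psi(u_1)\leq\pi$, which proves \eqref{eq:end}.

The symmetry $(x,y,z)\mapsto(x,-y,-z)$ gives $A_+\leq\pi(1+w_+)$, with $w_+$ defined in the same way. The pieces whose weights we have used are distinct. Substituting these bounds and \eqref{eq:wi} in \eqref{eq:sum} yields $\sum_i|J_i|\leq(2-\chi(F))\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}(1)]
We may assume that $B$ meets only finitely many levels, of which $k$ are interior. Let the $J_i$ exhaust the $k+1$ complementary intervals. Lemma~\ref{lem:sum} gives $\Theta\leq(k+2)\pi$. If $B$ meets $\partial N$, then it meets at least $k+1\geq\Theta/\pi-1$ levels. Otherwise we can enlarge $N$ slightly without creating intersections, since the characteristic foliation of a surface determines the germ of $\xi$ along it. Then $\Theta<(k+2)\pi$, that is, $k\geq\lfloor\Theta/\pi\rfloor-1$.
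\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:measure}]
The set of free levels is open in $[0,\Theta]$. Its measure is the supremum of $\sum|J_i|$ over finite families of closed intervals lying in distinct components. Apply Lemma~\ref{lem:sum}.
\end{proof}

\section{Open books adapted to a layer}\label{sec:construct}

We regard an integral 1--form on $T^2$ also as a linear map $T^2\to\R/\Z$.

\begin{lemma}\label{lem:toric}
Let $a_0,\dots,a_l$ be nonzero integral forms with arguments $\zeta_0,\dots,\zeta_l$, where $0<\zeta_j-\zeta_{j-1}<\pi$. Choose $z_j\in(\zeta_{j-1},\zeta_j)$, and let $m_j$ be the divisibility of $a_j-a_{j-1}$. On $T^2\times(\zeta_0-\pi,\zeta_l+\pi)$ there are a contact form $\alpha=\rho(z)\alpha_z$, a link $\Gamma$, and a circle-valued map $\theta$ on the complement of $\Gamma$ such that:
\begin{enumerate}
\item $\Gamma$ consists of $m_j$ linear circles in each $T_{z_j}$, and $\theta$ is an angular coordinate near $\Gamma$;
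\item $d\theta\wedge d\alpha>0$, and $\alpha$ is positive on $\Gamma$ oriented as the boundary of a fiber;
\item outside arbitrarily small neighborhoods of the $T_{z_j}$, the map $\theta$ equals $a_0,\dots,a_l$ on the successive regions.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c(z)=\rho(z)\alpha_z$ and $w=\rho'/\rho$. By \eqref{eq:det}, $a_j\wedge d\alpha>0$ means $\det(a_j,c')>0$, or equivalently
\begin{equation}\label{eq:w}
w\sin(z-\zeta_j)+\cos(z-\zeta_j)>0 .
\end{equation}
On the region where $a_j$ is to be used we have $|z-\zeta_j|<\pi$. So at each such $z$ the solutions $w$ of \eqref{eq:w} form a nonempty open interval.

Put $b_j=a_j-a_{j-1}$. Since $\zeta_{j-1}<z_j<\zeta_j$, we have $\det(\alpha_{z_j},b_j)>0$. Near $z_j$ we can therefore choose $w$ so that $c'$ is a positive multiple of $b_j$. This choice satisfies \eqref{eq:w} for both $j-1$ and $j$, because
\[
\det(a_{j-1},b_j)=\det(a_j,b_j)=\det(a_{j-1},a_j)>0 .
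\]
Extend $w$ by a partition of unity and integrate to obtain $\rho$.

It remains to define $\theta$ near $T_{z_j}$. Take oriented integral coordinates $(t,s)$ with $b_j=m_j\,ds$. The Reeb field near $T_{z_j}$ is a positive multiple of $\partial_t$. Write $a_{j-1}=d\cdot dt+e\,ds$; then $d>0$. Remove $m_j$ points at height $z_j$ from a thin annulus with coordinates $(z,s)$. On the punctured annulus choose a circle-valued function $f$ that equals $es$ near the bottom, equals $(e+m_j)s$ near the top, and is a positive angular coordinate near each puncture. Such a function exists because the degrees on the boundary circles match. Put $\theta=d\cdot t+f(z,s)$. Its derivative along the Reeb field is positive. Since $dt\wedge dz\wedge ds$ is the positive orientation, the circles over the punctures are oriented by $\partial_t$ as boundaries of fibers.
\end{proof}

If $\det(a_{j-1},a_j)=1$, then $m_j=d=1$. The fiber near $T_{z_j}$ is then a graph over a once-punctured annulus, so it is a pair of pants.

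\begin{proof}[Proof of Theorem~\ref{thm:count}(2)]
Write $N=T^2\times[0,\Theta]$.

\emph{Step 1: data in $N$.} We choose $a_0,\dots,a_\kappa$ as in Lemma~\ref{lem:toric}, with all $m_j=1$ and
\[
0<\zeta_0<\pi,\qquad \Theta-\pi<\zeta_\kappa<\Theta .
\]
If $\kappa=0$, then $\Theta<2\pi$, and any $a_0$ with argument close to $\Theta/2$ will do. If $\kappa\geq1$, take $a_j=(-1)^{j+1}(P,-j-1)$, where $P$ is a large power of $2$. Then $\zeta_j=(j+1)\pi-\arctan\frac{j+1}{P}$, and the differences $\pm(2P,-2j-1)$ are primitive.

\emph{Step 2: an open book outside $N$.} Enlarge $N$ slightly. In the interior of the enlarged layer choose levels $z^-\in(\zeta_0-\pi,0)$ and $z^+\in(\Theta,\zeta_\kappa+\pi)$ that are arguments of primitive integral forms $e^\pm$. Remove $T^2\times(z^-,z^+)$ from $Y$, and collapse the characteristic leaves of the two boundary tori. This contact cut \cite{Le} is a closed, possibly disconnected, contact manifold $\bar Y$ containing two transverse knots $K^\pm$. Near $K^\pm$ there are integral coordinates $(\varphi,\vartheta)$ on $T^2$ with $d\varphi=e^\pm$, and a radial coordinate $r=r(z)$, in which
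\[
\xi=\ker(d\varphi+r^2d\vartheta),\qquad\det(d\varphi,d\vartheta)=\pm1 .
\]
Apply Theorem~\ref{thm:sublink} to each component of $\bar Y$. We obtain a supporting open book $(\bar B,\bar\theta)$ with $K^\pm\subset\bar B$, and a Giroux form $\bar\alpha$.

On a punctured neighborhood of $K^\pm$, the map $\bar\theta$ is homotopic to a linear map $b^\pm=\vartheta+m^\pm\varphi$. The form $b^+$ has an argument in $(z^+,z^++\pi)$, and $b^-$ has one in $(z^--\pi,z^-)$. Both $\bar\theta$ and $b^\pm$ are positive angular coordinates about $K^\pm$. So for some $\delta>0$ both increase along $\partial_\vartheta-r^2\partial_\varphi$ on $\{0<r\leq4\delta\}$, and this region misses $\bar B$. Equivalently, both satisfy
\begin{equation}\label{eq:collar}
d\theta\wedge dr\wedge\bar\alpha<0
\end{equation}
there.

\emph{Step 3: gluing.} Apply Lemma~\ref{lem:toric} to the sequence
\[
b^-,\ e^-,\ a_0,\dots,a_\kappa,\ e^+,\ b^+ .
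\]
Place the first and last transitions in the collars $\{0<r<\delta\}$. Place the second in $(z^-,0)$ and the next to last in $(\Theta,z^+)$. Exactly $\kappa$ circles of $\Gamma$ then lie in $N$.

Use the resulting map and contact form on the union of $T^2\times[z^-,z^+]$ with the collars $\{r\leq2\delta\}$. Use $\bar\theta$ and $\bar\alpha$ on $\bar Y-\{r<3\delta\}$. In between, put $\theta=b^\pm+\nu(r)(\bar\theta-b^\pm)$, where $\nu$ is a cutoff function and the difference is lifted to $\R$. Join the contact forms by any positive contact form for $\xi$, and call the result $\alpha_1$. The derivative of $\nu$ does not contribute to \eqref{eq:collar}. Hence $d\theta\wedge dr\wedge\alpha_1<0$ for $\delta\leq r\leq4\delta$. In particular $\theta$ is a submersion, and it defines an open book on $Y$ with binding $\Gamma\cup(\bar B-K^+-K^-)$.

Let $u$ be a smooth function on $Y$ that vanishes on $T^2\times[z^-,z^+]\cup\{r\leq\delta\}$, equals $1$ on $\bar Y-\{r<4\delta\}$, and is a function of $r$ with $u'>0$ in between. Then
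\[
d\theta\wedge d(e^{-Cu}\alpha_1)=e^{-Cu}\bigl(d\theta\wedge d\alpha_1-Cu'\,d\theta\wedge dr\wedge\alpha_1\bigr).
\]
The first term is positive outside $\{2\delta\leq r\leq3\delta\}$. The second is nonnegative, and it is positive on that compact set. So $e^{-Cu}\alpha_1$ is a Giroux form for large $C$.
\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{thm:measure}]
Fix $k\geq0$, and put $a_j=(-1)^j(1,-P-j)$ for $-1\leq j\leq k+1$. Consecutive determinants equal $1$, and $\zeta_j=j\pi-\arctan(P+j)$. Apply Lemma~\ref{lem:toric} to $a_0,\dots,a_k$, restrict to $T^2\times[\zeta_{-1},\zeta_{k+1}]$, and collapse the characteristic leaves of the boundary.

Near each collapsed circle we have $\xi=\ker(d\varphi+r^2d\vartheta)$ and $\theta=\vartheta$. The form $e^{-r^2}(d\varphi+r^2d\vartheta)$ satisfies \eqref{eq:w} for $r>0$, so we may take $\alpha$ to be a constant multiple of it there. The result is a supporting open book whose page is a sphere with $k+2$ holes. Only $k$ levels of $T^2\times(\zeta_{-1},\zeta_{k+1})$ meet the binding. As $P\to\infty$, the angle $\zeta_{k+1}-\zeta_{-1}$ tends to $(k+2)\pi=(2-\chi(F))\pi$.
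\end{proof}

\begin{proposition}\label{prop:torus}
The contact structure $\xi_n=\ker\alpha_z$ on $T^2\times\R/2\pi n\Z$ is supported by an open book of genus one with $2n+1$ binding components. Hence $bn(\xi_n)\leq2n+1$.
\end{proposition}

\begin{proof}
Put $a_j=(-1)^j(1,-j)$ for $0\leq j<2n$, and put $a_{2n}=(0,-1)$ and $a_{2n+1}=a_0$. Consecutive determinants equal $1$. The arguments are $j\pi-\arctan j$ for $j<2n$, followed by $2n\pi-\pi/2$ and $2n\pi$. Carry out the construction of Lemma~\ref{lem:toric} periodically. Condition \eqref{eq:w} allows $w$ to be arbitrarily large just above $\zeta_j$, and arbitrarily negative just below it. So we can arrange that $w$ has integral zero over a period, which makes $\rho$ periodic.

The page is a cyclic chain of $2n+1$ pairs of pants, that is, a torus with $2n+1$ holes. Its genus is minimal, since $\xi_n$ is weakly filled by $T^2\times D^2$ and is therefore not planar \cite{Et}.
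\end{proof}

\end{document}
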